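# No more than three favourite sites: a proof by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Tóth's theorem that the expected number of times at which simple random walk on $\mathbb Z$ occupies one of exactly four most visited sites is finite. The proof inserts back-and-forth steps into a path and counts in two ways. It uses no Ray–Knight theorem, branching process or local limit estimate. It gives a slightly sharper bound than the original, and it extends to every nondegenerate centred walk on $\mathbb Z$ with a finite moment of some order greater than one.

## 1. Introduction

Let $(S_t)_{t\ge0}$ be simple symmetric random walk on $\mathbb Z$ with $S_0=0$. Its local times and its set of favourite sites are
$$L(t,y)=\#\{1\le s\le t:S_s=y\},\qquad \mathcal K(t)=\{y: L(t,y)=\max_z L(t,z)\}.$$
Put
$$f(r)=\#\{t\ge1: S_t\in\mathcal K(t),\ \#\mathcal K(t)=r\}.$$
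Let $f_h(r)$ count those of these times at which $L(t,S_t)=h$, so that $f(r)=\sum_{h\ge1}f_h(r)$.

### Previous results

Erdős and Révész [2] asked whether $\#\mathcal K(t)\ge r$ occurs infinitely often for $r\ge3$. Building on work with Werner on favourite edges [7], Tóth [6] proved that
$$\mathbf E f(4)<\infty .$$
Hence, almost surely, there are eventually at most three favourite sites. His argument gives $\mathbf E f_h(4)=O(h^{-3/2+\varepsilon})$ for every $\varepsilon>0$. It uses the Ray–Knight theorem to represent the local times by three Galton–Watson processes, and then estimates their maximal jumps, overshoots, hitting probabilities and hitting times.

Ding and Shen [1] proved that $f(3)=\infty$ almost surely, so three is the right number. Ghosh, Noren and Roitershtein [3] extended Tóth's result to persistent walks, again by Ray–Knight methods. Hao, Li, Okada and Zheng [4] showed that the answer on $\mathbb Z^2$ is also three, by a multistage analysis of nearly favourite sites. I know of no earlier proof of the one-dimensional theorem simpler than Tóth's.

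### What is new

The main contribution is a short proof of the following quantitative form of Tóth's theorem.

**Theorem 1.** *For every $r\ge2$ there is $C_r<\infty$ such that*
$$\mathbf E f_h(r)\le C_r\Big(\frac{\log h}{h}\Big)^{(r-1)/2}\qquad\text{for all }h\ge2 .$$
*Consequently $\mathbf E f(4)<\infty$, and almost surely $\#\mathcal K(t)\le3$ for all large $t$.*

Section 2 contains the whole proof. Besides recurrence and the strong Markov property, it uses two textbook facts.

* **Gambler's ruin.** An excursion of $S$ from $0$ reaches distance $N$ with probability $1/N$.
* **Hoeffding's inequality** [5]. For $d>0$, $\ \mathbf P(\mathrm{Bin}(h,p)>ph+d)\le e^{-2d^2/h}$.

Section 3 is not needed for Tóth's theorem. It shows that the same argument handles general step distributions, a result that appears to be new.

### The idea and its sources

Take a path that ends just as four sites become tied at level $h$. At each of the three tied sites other than the endpoint, insert up to about $\sqrt h$ back-and-forth steps. There are about $h^{3/2}$ choices for the three numbers, and each choice retains a constant fraction of the probability. Every resulting path ends just as the $j$-th site reaches level $h$, for some $4\le j\le7$. Such paths have total probability at most $4$, and each arises from boundedly many choices. So the tie has probability at most about $h^{-3/2}$.

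The count $f(r)$ and its decomposition by level come from [6, 7]. The closest precursor of our comparison is the second moment argument of [1], which *lowers* two edge local times at three consecutive favourites and uses disjointness of the resulting events. Two-step excursions, and the time at which the $j$-th site reaches a given level, are central in [4]. Inequality (2) below is the standard double count behind the local LYM inequality.

The new point is to *raise* the local times. The modified sites then lie among the boundedly many sites at level $h$ or above, so they can be recovered from the new path. No estimate on nearly favourite sites is needed.

## 2. Proof of Theorem 1

Fix $r\ge2$ and $h\ge1$.

### Step 1. Paths and weights

A *path* is a nearest-neighbour sequence $\gamma=(\gamma_0,\dots,\gamma_t)$ with $\gamma_0=0$, of any length $t\ge1$. Its *weight* is $w(\gamma)=2^{-t}$, the probability that $S$ begins with $\gamma$. For a set $B$ of paths put $w(B)=\sum_{\gamma\in B}w(\gamma)$. Write $L_\gamma(y)=\#\{1\le s\le t:\gamma_s=y\}$, and call the site $y$ *heavy* if $L_\gamma(y)\ge h$.

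Let $\Gamma_j$ be the set of paths that have exactly $j$ heavy sites and whose endpoint has local time exactly $h$. The last step of such a path creates its $j$-th heavy site. So no path of $\Gamma_j$ is a proper initial segment of another, and
$$w(B)=\mathbf P(S\text{ begins with a path in }B)\le1\qquad\text{for every }B\subseteq\Gamma_j. \tag{1}$$

Let $F$ be the set of paths in $\Gamma_r$ with no local time larger than $h$. A time $t$ is counted by $f_h(r)$ exactly when $(S_0,\dots,S_t)\in F$. Thus
$$f_h(r)\le1\qquad\text{and}\qquad \mathbf E f_h(r)=w(F).$$

### Step 2. Inserting a bounce

Consider paths with a given endpoint $x$. For $y\ne x$, let $y^*$ be the neighbour of $y$ farther from $x$. A *bounce at $y$* is an index $s\ge1$ with
$$(\gamma_s,\gamma_{s+1},\gamma_{s+2})=(y,y^*,y).$$
To *insert a bounce at $y$*, choose $s\ge1$ with $\gamma_s=y$ and replace this entry by the three entries $y,y^*,y$. This operation has the following effects.

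* **(a)** It keeps the endpoint and divides the weight by $4$.
* **(b)** It adds one to the local times at $y$ and $y^*$ and changes no others. In particular, the local time at $x$ is unchanged.
* **(c)** It creates one bounce at $y$ and no other bounce at any site.

For (c), note that the only new consecutive triples are $(\gamma_{s-1},y,y^*)$, $(y,y^*,y)$ and $(y^*,y,\gamma_{s+1})$. The first and third are not bounces, because a bounce ends with a step towards $x$ and begins with a step away from $x$.

Let $B$ be a set of paths ending at $x$, each with local time at least $h$ at $y$. Let $B'$ be the set of all paths obtained from them by inserting one bounce at $y$. If every path in $B'$ has at most $k$ bounces at $y$, then
$$w(B')\ge\frac{h}{4k}\,w(B). \tag{2}$$
Indeed, insertion maps the pairs (path in $B$, visit to $y$) injectively to the pairs (path in $B'$, bounce at $y$), since deleting the marked bounce undoes it. Summing weights over the pairs gives $h\,w(B)/4\le k\,w(B')$.

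### Step 3. Ties with few bounces

Let $d\ge\sqrt h$ be a real number. Call a path in $F$ *good* if it has at most $h/4+d$ bounces at each heavy site other than its endpoint. Let $G$ be the set of good paths. We claim that
$$w(G)\le r\,(4e^8d/h)^{r-1}. \tag{3}$$

Partition $G$ into classes $G(x,Y)$ according to the endpoint $x$ and the set $Y$ of the other $r-1$ heavy sites. Let $i=(i_y)_{y\in Y}$ be a vector of integers with $0\le i_y\le h/d$. There are at least $(h/d)^{r-1}$ such vectors. Let $G(x,Y,i)$ be the set of all paths obtained from $G(x,Y)$ by inserting $i_y$ bounces at each $y\in Y$, one at a time, taking the sites in increasing order.

*The insertions lose little weight.* By (c), at every stage the number of bounces at each $y\in Y$ is at most
$$h/4+d+h/d\le h/4+2d.$$
By (2), each insertion therefore multiplies the weight of the current set of paths by at least $h/(h+8d)\ge e^{-8d/h}$. There are at most $(r-1)h/d$ insertions, so
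$$w\big(G(x,Y,i)\big)\ge e^{-8(r-1)}\,w\big(G(x,Y)\big). \tag{4}$$

*The new paths have bounded total weight.* Let $\eta\in G(x,Y,i)$. By (b), its endpoint $x$ still has local time exactly $h$. Its other heavy sites include $Y$ and lie in $Y\cup\{y^*:y\in Y\}$. Hence
$$\eta\in\Gamma_r\cup\dots\cup\Gamma_{2r-1},$$
and by (1) this union has weight at most $r$.

*Each path $\eta$ lies in at most $4^{r-1}$ of the sets $G(x,Y,i)$.* The site $x$ is the endpoint of $\eta$. The set $Y$ is a subset of the at most $2r-2$ other heavy sites of $\eta$, which leaves at most $4^{r-1}$ choices. Once $Y$ is chosen, $i$ is determined. Indeed, by (b),
$$L_\eta(y)=h+i_y+i_z\qquad(y\in Y),$$
where $z$ is the neighbour of $y$ nearer to $x$, and $i_z=0$ if $z\notin Y$. These equations give the $i_y$ one after another, working outwards from $x$.

Summing (4) over all $x,Y,i$ now gives
$$(h/d)^{r-1}e^{-8(r-1)}\,w(G)\ \le\ \sum_{x,Y,i}w\big(G(x,Y,i)\big)\ \le\ 4^{r-1}r,$$
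which is (3).

### Step 4. Many bounces are unlikely

Let $N\ge1$ be an integer, and suppose that $S$ begins with a path in $F\setminus G$. That path returns to $0$ at most $h$ times, so one of the following events occurs.

1. One of the first $h+1$ excursions of $S$ from $0$ reaches distance $N$.
2. For some $|y|<N$ and some $\sigma\in\{-1,1\}$, more than $h/4+d$ of the first $h$ visits to $y$ at positive times are immediately followed by the steps $y\to y+\sigma\to y$.

The first event has probability at most $(h+1)/N$. For fixed $y$ and $\sigma$, the count in the second is $\mathrm{Bin}(h,1/4)$, because the successive excursions of $S$ from $y$ are independent and identically distributed. By (1) and Hoeffding's inequality,
$$w(F\setminus G)\le\frac{h+1}{N}+4Ne^{-2d^2/h}. \tag{5}$$

For $h\ge2$, take $N=h^r$ and $d=\sqrt{rh\log h}\ge\sqrt h$. Adding (3) and (5) gives
$$\mathbf E f_h(r)\le r\Big(4e^8\sqrt{\frac{r\log h}{h}}\Big)^{r-1}+\frac{h+5}{h^{r}} .$$
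This proves the bound in Theorem 1. For $r=4$ it is summable in $h$, and $f_1(4)\le1$, so $\mathbf E f(4)<\infty$.

Finally, if there are at least four favourites at a time when the maximal local time is $h$, then $f_h(4)=1$: consider the moment at which the fourth site reached level $h$. Almost surely this happens for only finitely many $h$, and the maximal local time tends to infinity. Hence $\#\mathcal K(t)\le3$ eventually. $\qquad\blacksquare$

**Remark.** For $r=3$ the bound is $O(h^{-1}\log h)$. The power of $h$ cannot be improved in this case, since $f(3)=\infty$ almost surely [1].

## 3. Other step distributions

**Theorem 2.** *Let $S$ be a random walk on $\mathbb Z$, started at $0$, with independent steps distributed as $X$. Suppose that $\mathbf EX=0$, $\mathbf P(X\neq0)>0$, and $\mathbf E|X|^\alpha<\infty$ for some $\alpha>1$. Then the conclusions of Theorem 1 hold, with $C_r$ depending also on the law of $X$.*

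*Proof.* We may assume $\alpha\le2$. Constants $C$ depend only on $r$ and the law of $X$. We use two more classical facts. A centred walk on $\mathbb Z$ is recurrent (the Chung–Fuchs theorem), and $\mathbf E|S_n|^\alpha\le2n\,\mathbf E|X|^\alpha$ for $1\le\alpha\le2$ (von Bahr and Esseen [8]).

**Step 1.** A path is now any possible initial segment of $S$ of length at least one, and its weight is its probability. The rest of Step 1 is unchanged.

**Step 2.** Choose integers $a,b\ge1$ such that $a$ and $-b$ are possible steps, and put
$$\ell=a+b,\qquad p=\mathbf P(X=a)^b\,\mathbf P(X=-b)^a .$$
The *upper loop* consists of $b$ steps $+a$ followed by $a$ steps $-b$. The *lower loop* consists of the same steps in reverse order. Each first returns to its starting point at step $\ell$. Until then it stays strictly above, respectively strictly below, that point.

For a path ending at $x$, a bounce at $y$ is now a visit to $y$ at a positive time that is followed by the upper loop if $y>x$, or by the lower loop if $y<x$. Inserting a bounce multiplies the weight by $p$ and adds one to the local time at $y$. It changes at most $\ell-1$ other local times, all at sites beyond $y$ as seen from $x$, by amounts that depend only on $x$ and $y$.

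Property (c) still holds. A new bounce must share a step with the inserted loop. It therefore lies on the same side of $x$ and has the same sequence of steps. No nonempty proper prefix of this sequence is also a suffix, so the new bounce is the inserted loop itself. The double count (2) now reads $w(B')\ge(ph/k)\,w(B)$.

**Step 3.** Define good paths using the threshold $ph+d$, where $d\ge\sqrt h$. Each insertion multiplies the weight of the current set by at least $ph/(ph+2d)$. So (4) holds with the constant $e^{-2(r-1)/p}$.

A resulting path $\eta$ lies in $\Gamma_j$ for some $j\le1+(r-1)\ell$. Given $\eta$, there are at most $2^{(r-1)\ell}$ choices of $Y$. For $y\in Y$, the number $L_\eta(y)-h-i_y$ is determined by the $i_z$ with $z\in Y$ strictly between $x$ and $y$. So $i$ is again recovered by working outwards from $x$. Summing as before gives
$$w(G)\le C(d/h)^{r-1}.$$

**Step 4.** Let $n\ge2h$ be an integer, and suppose that $S$ begins with a path in $F\setminus G$.

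If that path has length at least $n$, then $S_1,\dots,S_n$ take at least $n/h$ distinct values, so $\max_{s\le n}|S_s|\ge n/(4h)$. By Doob's maximal inequality and the moment bound above, this has probability at most $Ch^\alpha n^{1-\alpha}$.

If the path is shorter, consider its first visit at a positive time to a heavy site with too many bounces. This gives a time $1\le s\le n$ and one of the two loops such that more than $ph+d$ of the first $h$ excursions from $S_s$, starting at time $s$, equal that loop. For a fixed $s$ and a fixed loop, this count is $\mathrm{Bin}(h,p)$. Therefore
$$w(F\setminus G)\le Ch^\alpha n^{1-\alpha}+2ne^{-2d^2/h}.$$

Choose an integer $A\ge2$ with $A(\alpha-1)\ge r+\alpha$. For $h\ge2$, take $n=h^A$ and $d=\sqrt{(A+r)h\log h}$. Then
$$w(F\setminus G)\le Ch^{-r},\qquad w(G)\le C\Big(\frac{\log h}{h}\Big)^{(r-1)/2}.$$
This proves the bound, and its consequences follow as in Section 2. $\qquad\blacksquare$

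## References

1. J. Ding and J. Shen, Three favorite sites occurs infinitely often for one-dimensional simple random walk, *Ann. Probab.* 46 (2018), 2545–2561.
2. P. Erdős and P. Révész, On the favourite points of a random walk, *Mathematical Structures – Computational Mathematics – Mathematical Modelling* 2 (Sofia, 1984), 152–157.
3. A. Ghosh, S. Noren and A. Roitershtein, Favorite sites of a persistent random walk, *J. Math. Anal. Appl.* (2021).
4. C. Hao, X. Li, I. Okada and Y. Zheng, Favorite sites for simple random walk in two and more dimensions, arXiv:2409.00995.
5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. B. Tóth, No more than three favorite sites for simple random walk, *Ann. Probab.* 29 (2001), 484–503; arXiv:math/0004164.
7. B. Tóth and W. Werner, Tied favourite edges for simple random walk, *Combin. Probab. Comput.* 6 (1997), 359–369.
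8. B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965), 299–303.
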